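# A weight-free proof of the stability of the shock–rarefaction wave for the modified KdV–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eun, Han and Kim proved that the composite of a degenerate Oleinik shock and a rarefaction wave is asymptotically stable for the modified KdV–Burgers equation. We give a short, self-contained proof that uses the ordinary $L^2$ norm instead of a weighted one. The dispersive term then drops out of the energy identities, and the proof covers the whole monotone regime. A brief supplement also removes their restriction on the rarefaction strength.

## 1. Introduction

Consider
$$u_t+(u^3)_x=u_{xx}-\kappa u_{xxx},\qquad u(0,\cdot)=u_0. \tag{1}$$
A general viscosity $\mu>0$ reduces to this case through $u(\mu t,\mu x)$, which replaces $\kappa$ by $\kappa/\mu^2$. The far-field states satisfy $u_-=-2u_m<0<u_m<u_+$. Put $\sigma=3u_m^2$, $\delta_S=3u_m$ and $\delta_R=u_+-u_m$. We use the same waves as [EHK].

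* The shock $u^S$ is the increasing solution of
$$(u^S)'-\kappa (u^S)''=(u^S-u_m)^2(u^S+2u_m)$$
with $u^S(-\infty)=u_-$, $u^S(0)=0$ and $u^S(+\infty)=u_m$. It is constructed in Lemma 1.
* The rarefaction fan $u^r(x/t)$ is $\sqrt{x/(3t)}$ for $3u_m^2\le x/t\le 3u_+^2$. It equals $u_m$ to the left of this region and $u_+$ to the right.
* The smooth rarefaction is $u^R=\sqrt{w/3}$, as in [MN]. Here $w_t+ww_x=0$ and
$$w(0,x)=3u_m^2+3(u_+^2-u_m^2)\,\theta(\varepsilon_Rx),\qquad \theta(y)=c_q\int_{-\infty}^y\frac{ds}{(1+s^2)^q},$$
with $q\ge10$ fixed and $\theta(+\infty)=1$.

With $T_0=\varepsilon_R^{-8}$, the composite wave is
$$\tilde u(t,\xi)=u^S(\xi)+u^R\big(t+T_0,\ \xi+\sigma(t+T_0)\big)-u_m .$$

**Theorem.** *There are $\varepsilon_0,\varepsilon_1\in(0,1)$ and $C>0$, depending only on $u_m,u_+,q$, with the following property. Suppose that*
$$0\le\kappa u_m^2\le\tfrac1{36},\qquad 0<\varepsilon_R\le\varepsilon_1,\qquad \|u_0-\tilde u(0,\cdot)\|_{H^1}<\varepsilon_0 .$$
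*Then (1) has a unique global solution with $u-\tilde u(t,x-\sigma t)\in C([0,\infty);H^1)$. There is a Lipschitz shift $X\in C^1$, with $X(0)=0$, such that*
$$\Phi(t,x)=u(t,x)-\tilde u(t,x-\sigma t-X(t))$$
*belongs to $C([0,\infty);H^1)$ and*
$$\sup_{t\ge0}\|\Phi\|_{H^1}^2+\int_0^\infty\big(\|\Phi_x\|_{H^1}^2+\dot X^2\big)\,dt\le C\big(\|\Phi(0)\|_{H^1}^2+\varepsilon_R^{2/5}\big). \tag{2}$$
*Moreover, as $t\to\infty$,*
$$\sup_x\big|u(t,x)-\big(u^S(x-\sigma t-X(t))+u^r(x/t)-u_m\big)\big|\to0,\qquad \dot X(t)\to0. \tag{3}$$

### Previous results

Huang, Wang and Zhang [HWZ] proved asymptotic stability for $\kappa=0$ and small $\delta_R$, using a shift and a specially constructed weight.

The main theorem of Eun, Han and Kim [EHK, Theorem 2.2] gives the global existence, regularity and limits stated above under two restrictions:
$$0<\kappa u_m^2\le\delta_0\ \text{ for a small unspecified }\delta_0,\qquad \delta_R\le\tfrac5{18}\delta_S .$$
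To my knowledge, theirs is the only existing proof for $\kappa>0$. It uses a piecewise polynomial weight, splits the shock into two regions, and verifies the positivity of a polynomial of degree twelve. Because the weight interacts with the dispersion, it also needs bounds on three derivatives of the shock profile.

For $\kappa=0$ and small $\delta_R$, Kang, Kwon and Shim [KKS] obtain $L^2$ stability under large perturbations, which we do not treat. They use a weight affine in $\tilde u$ and a Hardy–Poincaré inequality tailored to it. They note that this simplifies the coercivity argument of [HWZ].

Unweighted estimates with a shift are known for single shocks that do not cross an inflection point of the flux [KV, CEKS, DYZZ].

### What is new

1. **No weight is needed**, although the shock crosses the inflection point. The unweighted quadratic form is coercive up to one moment (Lemma 2), and the proof uses only the Cauchy–Schwarz inequality. Consequently, only the first derivative of the profile has to be bounded uniformly in $\kappa$.
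2. The shift is chosen to contribute an exact difference of two squares. The shock and the rarefaction can then be estimated separately.
3. All wave interactions reduce to one integral (Lemma 3).

Sections 2–5 prove the theorem for $\delta_R\le\frac13\delta_S$. **This already contains the full theorem of [EHK], with $\delta_0=1/36$.** Section 6 is needed only for stronger rarefactions.

No result from the cited papers is used, but several ideas are borrowed. The shift method and the use of the profile as a coordinate come from the work of Kang and Vasseur (see [KV]). Shifting both waves together comes from [HWZ], and the barrier curves in Lemma 1 follow [EHK]. A Poincaré inequality with a double zero at the degenerate end also appears in [KKS]. The one used here, (6), is the classical Chernoff-type variance bound for a beta distribution (see [S]), and we include its proof.

## 2. Normalization

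The substitution $u(t,x)=u_m\hat u(u_m^4t,u_m^2x)$ reduces the theorem to $u_m=1$ and $0\le\kappa\le1/36$. It turns $\varepsilon_R$ and $T_0$ into
$$\varepsilon=\varepsilon_R/u_m^2,\qquad T=\tau\varepsilon^{-8},\qquad\text{where }\tau=u_m^{-12}.$$
From now on $u_m=1$. The constants $c,C>0$ depend only on $u_+,q,\tau$, and never on $\kappa,\varepsilon,t$. We take $\varepsilon\le1$ so small that $\varepsilon T\ge1$. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm.

Move with the shock and start the clock at $T$, by setting $v(t,x)=u(t-T,\,x+3(t-T))$. Then
$$v_t+p(v)_x=v_{xx}-\kappa v_{xxx}\quad(t\ge T),\qquad p(v)=v^3-3v+2=(1-v)^2(v+2).$$
The composite wave becomes
$$V=U+R-1,\qquad U(x)=u^S(x),\qquad R(t,x)=u^R(t,x+3t),$$
where
$$U'-\kappa U''=p(U),\qquad R_t+p(R)_x=0 .$$

## 3. The shock and the key inequality

**Lemma 1.** *The profile $U$ exists, is unique, and satisfies*
$$\tfrac{12}{13}\,p(U)\le U'\le2p(U). \tag{4}$$

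*Proof.* We look for $U'=h(U)$. If $\kappa=0$, then $h=p$. If $\kappa>0$, we must solve
$$\kappa h'=1-p/h\qquad\text{on }(-2,1).$$
At a point where $h=\lambda p$, we have
$$\kappa(h-\lambda p)'=1-\lambda^{-1}-\kappa\lambda p' .$$
Recall that $-3\le p'<9$ and $\kappa\le1/36$. So this quantity is positive for $\lambda=2$, and is at most $-\frac1{12}+\frac1{13}<0$ for $\lambda=\frac{12}{13}$.

Let $h_j$ be the solution that equals $p$ at $1-1/j$. Continued to the left, it cannot touch $\frac{12}{13}p$ or $2p$. Hence it exists on $(-2,1-1/j]$ and satisfies $|\kappa h_j'|\le1$. By Arzelà–Ascoli, a subsequence converges to a Lipschitz solution $h$ on $(-2,1)$ with $\frac{12}{13}p\le h\le2p$. The solution of $U'=h(U)$, $U(0)=0$, is the required profile.

Any other increasing profile has positive derivative, because a zero of its derivative would be an equilibrium of the profile equation. It therefore gives a positive solution $\tilde h$ with $\liminf_{v\to1}\tilde h(v)=0$. Since $\kappa(\tilde h-h)'=p\,(\tilde h-h)/(h\tilde h)$, the function $|\tilde h-h|$ is nondecreasing, and so it vanishes. ∎

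For $x\ge0$, (4) gives $U'\ge(1-U)^2$. Thus
$$0<U'\le C(1-U)\ \text{ on }\mathbb R,\qquad 1-U(x)\le\frac1{1+x}\ \text{ for }x\ge0. \tag{5}$$
Also $U'\in L^1\cap L^\infty$, and $U''=h'(U)U'\in L^2$.

**Lemma 2.** *For every $\phi\in H^1(\mathbb R)$,*
$$Q(\phi):=\|\phi_x\|^2+3\int UU'\phi^2+4\Big(\int U'\phi\Big)^2\ \ge\ \frac1{40}\Big(\|\phi_x\|^2+\int U'\phi^2\Big).$$

*Proof.* Put $y=1-U(x)\in(0,3)$ and $\psi(y)=\phi(x)$, so that $p(U)=y^2(3-y)$. Let
$$m=\int_0^3\psi\,dy=\int U'\phi,\qquad A=\int_0^3\psi^2\,dy=\int U'\phi^2,\qquad \ell=\int_0^3y\psi\,dy .$$
By Cauchy–Schwarz, $(\psi(\beta)-\psi(\alpha))^2\le(\beta-\alpha)\int_\alpha^\beta\psi'^2$. Therefore
$$\begin{aligned}
\frac92\int_0^3y\psi^2\,dy-\ell^2
&=\iint_{0<\alpha<\beta<3}\alpha\beta\,(\psi(\beta)-\psi(\alpha))^2\,d\alpha\,d\beta\\
&\le\int_0^3\psi'(y)^2\int_0^y\!\!\int_y^3\alpha\beta(\beta-\alpha)\,d\beta\,d\alpha\,dy\\
&=\frac32\int_0^3y^2(3-y)\psi'^2\,dy .
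\end{aligned}\tag{6}$$
Since $\|\phi_x\|^2=\int_0^3U'\psi'^2\,dy$, estimates (4) and (6) give
$$\frac{39}{40}\|\phi_x\|^2\ge\frac9{10}\int_0^3y^2(3-y)\psi'^2\,dy\ge\frac{27}{10}\int_0^3y\psi^2\,dy-\frac35\ell^2 .$$
Add $3\int UU'\phi^2=3\int_0^3(1-y)\psi^2\,dy$. On $[0,3]$ we have $\frac{27}{10}y+3(1-y)\ge\frac{21}{10}$, so
$$Q(\phi)\ge\frac1{40}\|\phi_x\|^2+\frac{21}{10}A+4m^2-\frac35\ell^2 .$$
Finally, $\ell=\frac43m+\int_0^3(y-\frac43)\psi\,dy$ and $\int_0^3(y-\frac43)^2dy=\frac73$. By Cauchy–Schwarz,
$$\ell^2\le\Big(\tfrac43|m|+\sqrt{\tfrac73A}\Big)^2\le\Big(\frac49+\frac76\Big)(4m^2+2A)\le\frac53(4m^2+2A).$$
Hence $Q(\phi)\ge\frac1{40}\|\phi_x\|^2+\frac1{10}A$. ∎

## 4. The error of the composite wave

The residual $E=V_t+p(V)_x-V_{xx}+\kappa V_{xxx}$ equals
$$E=\big(p'(V)-p'(U)\big)U'+\big(p'(V)-p'(R)\big)R_x-R_{xx}+\kappa R_{xxx}. \tag{7}$$
For $t\ge T$ put $\eta(t)=(\varepsilon t)^{-9/10}$. Then $t^{-9/10}\le\eta\le1$, and
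$$\int_T^\infty\eta^{4/3}\,dt=5\,\varepsilon^{-6/5}T^{-1/5}=C\varepsilon^{2/5}. \tag{8}$$

**Lemma 3.**

(a) *For $t>0$, we have $1<R<u_+$, $\ 0<R_x\le1/t$, and $|R_t|+|R_{xx}|+|R_{xxx}|\le CR_x$.*

(b) *For $t\ge T$,*
$$I:=\int(1-U)R_x=\int(R-1)U'\le C\eta,\qquad \|E\|_{L^1}+\|E\|_{L^\infty}\le C\eta .$$

(c) *As $t\to\infty$, $\ \sup_x|R(t,x)-u^r(3+x/t)|\to0$.*

*Proof.* The function $W=p'(R)=3R^2-3$ solves $W_t+WW_x=0$ with initial value $W_0(x)=W_+\theta(\varepsilon x)$, where $W_+=3u_+^2-3$. So $W(t,x)=W_0(y)$, where $x=y+tW_0(y)$.

(a) With $J=\partial x/\partial y=1+tW_0'(y)$,
$$W_x=\frac{W_0'}{J},\qquad W_{xx}=\frac{W_0''}{J^3},\qquad W_{xxx}=\frac{W_0'''}{J^4}-\frac{3t\,(W_0'')^2}{J^5}.$$
We have $0<W_0'\le C$ and $|W_0''|+|W_0'''|\le CW_0'$. Hence
$$0<W_x\le\min(W_0',1/t),\qquad W_x^2+|W_{xx}|+|W_{xxx}|\le CW_x/J .$$
The chain rule for $R=\sqrt{1+W/3}$ gives
$$R_x=\frac{W_x}{6R},\qquad R_t=-WR_x,\qquad |R_{xx}|+|R_{xxx}|\le C\,\frac{W_x}J .$$
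This proves (a).

(b) Since $dx=J\,dy$ and $q\ge10$,
$$\int\big(|R_{xx}|+|R_{xxx}|\big)dx\le C\int\min(W_0',1/t)\,dy\le Ct^{-9/10}\int(W_0')^{1/10}dy\le C\eta .$$

The two expressions for $I$ agree by integration by parts. Let $\omega=W(t,0)$. Since $\theta(-s)\le Cs^{-9}$ for $s>0$, we have
$$\omega=W_0(-t\omega)\le C(\varepsilon t\omega)^{-9}.$$
Thus $R(t,0)-1\le\omega\le C\eta$. Splitting $\int(1-U)R_x$ at $x=0$ and $x=t$, and using (5),
$$I\le3\big(R(t,0)-1\big)+\frac1t\int_0^t\frac{dx}{1+x}+\frac1t\int_t^\infty R_x\,dx\le C\eta .$$

By (7),
$$|E|\le C\big((R-1)U'+(1-U)R_x+|R_{xx}|+|R_{xxx}|\big),$$
so $\|E\|_{L^1}\le C\eta$. Pointwise, the last three terms are at most $C/t\le C\eta$. For the first, (5) and the monotonicity of $R$ give
$$(R-1)U'\le C(R-1)(1-U)\le C\int_x^\infty(R-1)U'\le CI .$$

(c) Fix $\delta>0$ and use $W=W_0(x-tW)$. Either $W\le x/t+\delta$ or $W\le W_0(-\delta t)$. Likewise, either $W\ge x/t-\delta$ or $W\ge W_0(\delta t)$. Let $\Pi$ be the projection of $\mathbb R$ onto $[0,W_+]$. Since $0<W<W_+$, it follows that
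$$|W-\Pi(x/t)|\le\max\{\delta,\ W_0(-\delta t),\ W_+-W_0(\delta t)\}.$$
Let $t\to\infty$ and then $\delta\to0$, and note that $u^r(3+x/t)=\sqrt{1+\Pi(x/t)/3}$. ∎

## 5. Proof of the theorem for $\delta_R\le\delta_S/3$

In our normalization the assumption reads $u_+\le2$. It is used only in Step 2.

### Step 1. The local solution and the shift

The function $z=v-V$ must solve
$$z_t-z_{xx}+\kappa z_{xxx}=-\big(p(V+z)-p(V)\big)_x-E .$$
The right side maps $H^1$ to $L^2$. It is bounded and Lipschitz on bounded sets, uniformly in $t\ge T$. The linear semigroup has Fourier multiplier $e^{-tk^2+i\kappa tk^3}$, so it maps $L^2$ to $H^1$ with norm at most $1+t^{-1/2}$.

The contraction principle, applied to Duhamel's formula, gives a unique maximal solution $z\in C([T,T^*);H^1)$. If $T^*<\infty$, then $\|z\|_{H^1}$ is unbounded as $t\uparrow T^*$.

Define the perturbation and the shift by
$$\phi(t,x)=v(t,x+X(t))-V(t,x),\qquad m=\int U'\phi,\qquad n=\int R_x\phi,$$
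$$\dot X=4(n-m),\qquad X(T)=0. \tag{9}$$
The right side of (9) is continuous in $(t,X)$. It is globally Lipschitz in $X$, locally uniformly in $t$, because $v_x,U',R_x\in L^2$. So (9) has a solution $X\in C^1([T,T^*))$.

By Lemmas 1 and 3(a), $V_x\in C([T,\infty);H^1)$. Since $\phi=z(\cdot+X)+V(\cdot+X)-V$, we get $\phi\in C([T,T^*);H^1)$ and
$$\|z\|_{H^1}\le\|\phi\|_{H^1}+|X|\,\|V_x\|_{H^1}. \tag{10}$$

Put
$$D=\|\phi_x\|^2+\int V_x\phi^2 .$$
We have $0<V_x\le C$ and $\int V_x=u_++2$. Therefore
$$|\dot X|\le C\|\phi\|_{L^\infty},\qquad \dot X^2\le CD. \tag{11}$$

The perturbation solves
$$\phi_t-\phi_{xx}+\kappa\phi_{xxx}-\dot X\phi_x=G:=\dot XV_x-\big(p(V+\phi)-p(V)\big)_x-E, \tag{12}$$
and $\|G\|$ is locally bounded in time. The dispersion and transport terms have imaginary symbols, so
$$\tfrac12\partial_t|\hat\phi|^2+k^2|\hat\phi|^2=\operatorname{Re}\big(\hat G\,\overline{\hat\phi}\big).$$
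Multiply by $1$ or by $k^2$, integrate in time and over $|k|\le N$, and let $N\to\infty$. Using Young's inequality in the second case, we obtain $\phi\in L^2_{\rm loc}([T,T^*);H^2)$ and
$$\frac12\frac d{dt}\|\phi\|^2+\|\phi_x\|^2=\int G\phi,\qquad \frac d{dt}\|\phi_x\|^2+\|\phi_{xx}\|^2\le\|G\|^2. \tag{13}$$

### Step 2. The $L^2$ estimate

Let $\rho=1/80$, and work on a time interval $[T,T_1]$ on which $\|\phi\|_{H^1}\le\rho$. Since $\|\phi\|_{L^\infty}^2\le\|\phi\|\|\phi_x\|$, we have
$$\|\phi\|_{L^\infty}\le\min(\rho,D^{1/4}).$$
We use three identities:
$$\dot X\int V_x\phi=4(n-m)(n+m)=4n^2-4m^2,$$
$$\phi\,\big(p(V+\phi)-p(V)\big)_x=(3V+\phi)V_x\phi^2+\Big(\tfrac12p'(V)\phi^2+2V\phi^3+\tfrac34\phi^4\Big)_x, \tag{14}$$
$$VV_x=UU'+RR_x+(R-1)U'-(1-U)R_x. \tag{15}$$
Insert them into the first relation in (13), and discard the term $(R-1)U'\ge0$. This gives
$$\frac12\frac d{dt}\|\phi\|^2+Q(\phi)+\Big[3\int RR_x\phi^2-4n^2\Big]\le-\int V_x\phi^3+3\int(1-U)R_x\phi^2-\int E\phi .$$

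By Cauchy–Schwarz,
$$n^2\le\int\frac{R_x}R\,\int RR_x\phi^2=\log u_+\int RR_x\phi^2 .$$
Since $3-4\log2>1/40$, the bracket is at least $\frac1{40}\int R_x\phi^2$. By Lemma 2, $Q(\phi)$ and the bracket together are at least $D/40$.

By Lemma 3(b), the right side is at most
$$\rho D+C\eta\|\phi\|_{L^\infty}\le\frac D{80}+C\eta D^{1/4}.$$
Young's inequality now yields
$$\frac d{dt}\|\phi\|^2+cD\le C\eta^{4/3}. \tag{16}$$

### Step 3. The $H^1$ estimate and global existence

On the same interval,
$$\big|\big(p(V+\phi)-p(V)\big)_x\big|\le C\big(|\phi_x|+V_x|\phi|\big),\qquad \|E\|^2\le\|E\|_{L^1}\|E\|_{L^\infty}\le C\eta^{4/3}.$$
With (11), this gives
$$\|G\|^2\le CD+C\eta^{4/3}. \tag{17}$$
Integrate (16), and then the second relation in (13). Using (8), (11) and (17), we obtain
$$\|\phi(t)\|_{H^1}^2+\int_T^t\big(D+\|\phi_{xx}\|^2+\dot X^2\big)\le C_0\big(\|\phi(T)\|_{H^1}^2+\varepsilon^{2/5}\big), \tag{18}$$
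where $C_0\ge1$ depends only on $u_+,q,\tau$.

Choose $\varepsilon_0$ and $\varepsilon_1$ so that the right side of (18) is at most $\rho^2/4$. By continuity, $\|\phi\|_{H^1}$ never reaches $\rho$, and (18) holds on all of $[T,T^*)$.

By (11), $X$ is Lipschitz. Then (10) shows that $\|z\|_{H^1}$ stays bounded on bounded time intervals, so $T^*=\infty$. Since $\Phi(t-T,\cdot)$ is a translate of $\phi(t,\cdot)$, we have proved (2) and the stated regularity.

### Step 4. Convergence

By (8), (17) and (18), both $\|\phi_x\|^2$ and $\|G\|^2$ are integrable on $[T,\infty)$. The second relation in (13) gives
$$\|\phi_x(t)\|^2\le\int_{t-1}^t\big(\|\phi_x\|^2+\|G\|^2\big)\longrightarrow0 .$$
Hence $\|\phi\|_{L^\infty}\to0$. By (11), $\dot X\to0$, and so $X(t)/t\to0$.

It remains to replace the smooth rarefaction by the fan. By Lemma 3(a),
$$\sup_x|R(t,x-X(t))-R(t-T,x)|\le C\,\frac{|X(t)|+T}{t-T}\longrightarrow0 .$$
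Now $v(t,x)=U(x-X)+R(t,x-X)-1+\phi(t,x-X)$. Therefore Lemma 3(c) gives
$$\sup_x\Big|v(t,x)-U(x-X(t))-u^r\Big(3+\frac x{t-T}\Big)+1\Big|\longrightarrow0 .$$
In the original variables this is (3). The theorem is proved for $\delta_R\le\delta_S/3$, and with it the theorem of [EHK]. ∎

## 6. Supplement: rarefactions of any strength

Now let $u_+>1$ be arbitrary. We estimate $\chi=\phi/R$ instead of $\phi$. This replaces $\int R_x/R=\log u_+$ in Step 2 by $\int R_x/R^3\le\frac12$.

Put $a=R^{-2}\in[u_+^{-2},1]$, and define $X$ by (9) with
$$m=\int aU'\phi,\qquad n=\int aR_x\phi .$$
Steps 1, 3 and 4 are unchanged, since $\|\chi\|$ and $\|\phi\|$ are comparable. It suffices to prove (16) with $\|\chi\|^2$ in place of $\|\phi\|^2$, assuming $\|\phi\|_{H^1}\le\rho$ for a suitably small $\rho\le1$.

Write $\mathcal E$ for any quantity satisfying
$$|\mathcal E|\le C(\rho+T^{-1/2})D+C\eta\|\phi\|_{L^\infty}.$$
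By Lemma 3(a),
$$a_t=-p'(R)a_x,\qquad |a_x|+|a_{xx}|\le CR_x\le C/T,\qquad \int R_x|\phi\phi_x|\le T^{-1/2}D. \tag{19}$$

We may test (12) with $a\phi$, because $\phi\in L^2_{\rm loc}H^2$ and $\phi_t\in L^2_{\rm loc}H^{-1}$. Using (14), we find
$$\begin{aligned}
\frac12\frac d{dt}\|\chi\|^2&+\int a\phi_x^2+\int(3V+\phi)V_x\chi^2+4m^2-4n^2\\
={}&-\int aE\phi+\frac12\int a_x\big(p'(V)-p'(R)\big)\phi^2\\
&-\int(a_x+\kappa a_{xx})\phi\phi_x-\frac{3\kappa}2\int a_x\phi_x^2\\
&+\int a_x\Big(2V\phi+\frac34\phi^2-\frac12\dot X\Big)\phi^2 .
\end{aligned}$$
Each of the three lines on the right is of type $\mathcal E$. For the first line, use Lemma 3(b) and $|p'(V)-p'(R)|\le C(1-U)$. For the second, use (19). For the third, use $|\phi|+|\dot X|\le C\rho$.

On the left, $\int V_x\phi\chi^2=\mathcal E$, and (19) gives $\int a\phi_x^2=\|\chi_x\|^2+\mathcal E$. Next, $|m-\int U'\chi|\le I\,\|\phi\|_{L^\infty}$, so $m^2=(\int U'\chi)^2+\mathcal E$. Finally,
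$$n^2=\Big(\int\frac{R_x}R\chi\Big)^2\le\int\frac{R_x}{R^3}\,\int RR_x\chi^2\le\frac12\int RR_x\chi^2 .$$
With (15) and Lemma 3(b), we arrive at
$$\frac12\frac d{dt}\|\chi\|^2+Q(\chi)+\int RR_x\chi^2\le\mathcal E .$$
By Lemma 2, the last two terms on the left are at least
$$\frac1{40}\Big(\|\chi_x\|^2+\int V_x\chi^2\Big)\ge\frac D{40u_+^2}+\mathcal E .$$

Choose $\rho$ and $\varepsilon_1$ so small that the terms $C(\rho+T^{-1/2})D$ are absorbed. Since $\|\phi\|_{L^\infty}\le D^{1/4}$, Young's inequality gives
$$\frac d{dt}\|\chi\|^2+cD\le C\eta^{4/3}.$$
This completes the proof of the theorem for every $u_+>u_m$. ∎
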